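\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[letterpaper,hmargin=1.35in,vmargin=1.19in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{eg}[defn]{Example}

\newcommand{\define}[1]{\textbf{\boldmath #1}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\pto}{\to_{\ast}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Hom}{\mathsf{Hom}}
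\newcommand{\colim}{\mathsf{colim}}
\newcommand{\trunc}[2]{\|#2\|_{#1}}
\newcommand{\cov}[2]{#2\langle #1\rangle}
\newcommand{\sm}[1]{{\textstyle\sum_{(#1)}}\,}
\newcommand{\prd}[1]{{\textstyle\prod_{(#1)}}\,}
\newcommand{\lra}{\longrightarrow}

\title{Localization and connected covers in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Christensen, Opie, Rijke and Scoccola
that, in homotopy type theory, localizing a pointed, simply connected type away
from a sequence of natural numbers localizes each of its homotopy groups.
The lowest homotopy group can be read off from the universal property of
localization, and we show that this universal property is inherited by the next
connected cover. The proof makes no use of separated types, and it needs no
theorem commuting localization with loop spaces, fiber sequences or truncations.
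\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Localization makes it possible to study a homotopy type one prime at a time, and
it is useful for calculation because its effect on homotopy groups is known.
In homotopy type theory, the localization $X_{(p)}$ of a type $X$ is defined by a
universal property involving self-maps of the circle, from which this effect is
not evident. It was determined by Christensen, Opie, Rijke and
Scoccola~\cite[Theorem~4.25]{CORS}, and our purpose is to give a simpler proof of
their result. At a single prime it reads as follows.

\begin{thm*}
If $p$ is a prime and $X$ is a pointed, simply connected type, then every
homomorphism $\pi_n(X) \to \pi_n(X_{(p)})$ induced by the unit is an algebraic
localization at $p$.
\end{thm*}

We prove the general form (Theorem~\ref{thm:main}), in which an arbitrary sequence
$S : \N \to \N$ is inverted. As in~\cite{CORS}, the type $X$ is not assumed to be
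truncated, and excluded middle, choice and Whitehead's principle are not used.

The proof in~\cite{CORS} climbs the Postnikov tower. For this one must know that,
on simply connected types, localization preserves fiber sequences and commutes
with loop spaces and truncations
\cite[Lemma~4.16, Corollaries~4.13 and~4.24]{CORS}.
These facts rest on two substantial pieces of theory. The first computes the
identity types of the reflection into separated types, by extending families of
local types along its unit \cite[\S\S2.2 and~2.4]{CORS}. The second compares
localization at the degree maps with localization at their suspensions and
nullification at their cofibers \cite[Theorems~3.6 and~4.11]{CORS}.
The Postnikov tower could be bypassed by reading the homotopy groups off the
telescope of \cite[Theorem~4.20]{CORS}, but both pieces of theory would still be
needed.

We use none of this. Instead of localizing the terms of a fiber sequence and
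asking whether the result is a fiber sequence, we take the connected covers of
both $X$ and its localization and ask whether the map between them is still a
localization. The answer comes from writing that map as a fiberwise map of
Eilenberg--Mac Lane spaces followed by a base change of the unit.

\medskip

Here is how the argument is arranged. Call a map an $S$-equivalence if mapping
into any local type turns it into an equivalence.

Section~\ref{sec:local} collects the formal properties of these maps and proves
that an $S$-equivalence into a simply connected local type remains one after any
base change. The only homotopical input to this statement is that a loop in a
simply connected type is merely constant.

Section~\ref{sec:EM} shows that a map of Eilenberg--Mac Lane spaces which
localizes an abelian group is an $S$-equivalence. This uses a telescope of power
maps, which are handled by the Eckmann--Hilton argument.

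Section~\ref{sec:main} applies these two results to the two factors of the map on
connected covers. The theorem then follows by induction.

Beyond the book~\cite{HoTT}, we quote three general results: the existence of
localizations~\cite{RSS}, the equivalence between groups and Eilenberg--Mac Lane
spaces~\cite{BDR}, and the behavior of homotopy groups under sequential
colimits~\cite{SDR}. They are stated as Theorems~\ref{thm:exists},
\ref{thm:groups} and~\ref{thm:colim}, and all three are also used in~\cite{CORS}.
No result of~\cite{CORS} is assumed.

\medskip

Several of the ingredients are known. Localization with respect to self-maps of
the circle is due to Casacuberta and Peschke~\cite{CP}. Localization by
telescopes goes back to Sullivan~\cite{Sullivan}, and the use of power maps to
recognize local H-spaces is classical, as is fiberwise localization
(see~\cite{Farjoun}). Lemma~\ref{lem:lowest} and Proposition~\ref{prop:EM} are
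versions of \cite[Proposition~4.15 and Theorem~4.22]{CORS}. The first is proved
here in the same way as there. For the second we keep the telescope, but an
H-space argument replaces the theorem on loop spaces. The step from a local total
space to an induction principle, in the proof of
Proposition~\ref{prop:basechange}, comes from \cite[Theorem~1.32]{RSS} and
\cite[Proposition~2.8]{CORS}.

Induction over connected covers is the method of Cartan and Serre~\cite{CS}.
In homotopy type theory it appears in Barton and Campion's proof of the Serre
finiteness theorem, formalized in~\cite{BLMM}. Carmeli and Kaminski~\cite{CK}
apply a different localization to the Whitehead tower, with a Bousfield--Kan
fiber lemma as their main tool. What we contribute is the inductive step,
Proposition~\ref{prop:step}, in which the elementary
Proposition~\ref{prop:basechange} takes the place of a fiber lemma.
We have not found this argument in the literature.

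\medskip

We do not reprove the general results of~\cite{CORS} on reflective subuniverses,
which have other uses. Nor do we treat nilpotent types, to which
Scoccola~\cite{Scoccola} extends the theorem by building on~\cite{CORS}.
For nilpotent sheaves in an $\infty$-topos with enough points, where one can
argue on stalks, see~\cite{AFH,Mattis}.

\subsection{Notation and conventions}

We work in the type theory of~\cite{HoTT}, with a univalent universe $\UU$ closed
under the higher inductive types that occur. Precomposition with $f$ is denoted
by $f^*$, and $X \pto Y$ is the type of pointed maps. Equations between pointed
maps are equations in this type. By path induction, we may assume when convenient
that the base point of the codomain of a pointed map is, by definition, the image
of the base point of its domain.

Two facts about equivalences will be used without further comment. Given an
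equivalence $e : A \to A'$ and maps $g_a : P(a) \to P'(e(a))$, the induced map
$\sm{a:A} P(a) \to \sm{a':A'} P'(a')$ is an equivalence if and only if every
$g_a$ is; this follows from \cite[Theorem~4.7.7]{HoTT}. A pointed map $f$ between
connected types is an equivalence if and only if $\Omega f$ is
\cite[Corollary~8.8.2]{HoTT}.

Throughout, $S : \N \to \N$ is fixed, and $k \in S$ means that $k$ is one of its
values. To localize at a prime $p$, let $S(i)$ be $i$ when $i$ is a prime other
than $p$, and $1$ otherwise.

\section{Local types and base change}\label{sec:local}

This section contains the formal part of the proof. Definitions and first
properties are in Section~\ref{ss:local}, and the base change property is proved
in Section~\ref{ss:basechange}.

\subsection{Local types and $S$-equivalences}\label{ss:local}

Let $d_k : \Sone \to \Sone$ be the map that fixes $\mathsf{base}$ and sends
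$\mathsf{loop}$ to $\mathsf{loop}^k$.

\begin{defn}
A type $Z$ is \define{local} if $d_k^* : (\Sone \to Z) \to (\Sone \to Z)$ is an
equivalence for each $k \in S$. A map $f : X \to Y$ is an
\define{$S$-equivalence} if $f^* : (Y \to Z) \to (X \to Z)$ is an equivalence for
each local type $Z$.
\end{defn}

Both conditions are mere propositions. In~\cite{CORS}, the local types are called
$\mathsf{deg}(S)$-local, and the type $LX$ below is written $L_{\mathsf{deg}(S)}X$.

\begin{thm}[{\cite[Theorem~2.18]{RSS}}]\label{thm:exists}
For every type $X$ there are a local type $LX$ and an $S$-equivalence
$\eta : X \to LX$. \qed
\end{thm}

When $X$ has a base point $x_0$, we point $LX$ by $\eta(x_0)$.

\begin{lem}\label{lem:formal}\leavevmode
\begin{enumerate}
\item A type $Z$ is local if and only if $\omega \mapsto \omega^k$ is a
  self-equivalence of $\Omega(Z,z)$ for all $z : Z$ and $k \in S$. For connected
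  $Z$, one point $z$ suffices.
\item The unit type is local, and local types are closed under dependent products
  and pullbacks, hence under loop spaces.
\item The $S$-equivalences include the equivalences and satisfy two-out-of-three.
  The total map of a family of $S$-equivalences $P(x) \to Q(x)$ is an
  $S$-equivalence.
\item If $f : X \pto Y$ is an $S$-equivalence and $Z$ is pointed and local, then
  $f^* : (Y \pto Z) \to (X \pto Z)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the equivalence $(\Sone \to Z) \simeq \sm{z:Z} \Omega(Z,z)$ carries
$d_k^*$ to the map $(z,\omega) \mapsto (z,\omega^k)$. Part (2) holds because
mapping out of a type commutes with these constructions. The first sentence of
(3) is clear, and the second follows from the natural equivalence
$\big(\sm{x:X} P(x)\big) \to Z \;\simeq\; \prd{x:X} (P(x) \to Z)$.
For (4), write $(Y \to Z)$ as $\sm{z:Z} (Y \pto (Z,z))$, and likewise for $X$.
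The unpointed $f^*$ is then the total map of the pointed ones.
\end{proof}

We also need the algebraic counterparts of these notions.

\begin{defn}
A group is \define{uniquely $S$-divisible} if $g \mapsto g^k$ is a bijection for
each $k \in S$. A homomorphism $A \to A'$ of abelian groups is an
\define{algebraic localization} (away from $S$) if $A'$ is uniquely $S$-divisible
and $\Hom(A',B) \to \Hom(A,B)$ is a bijection for each uniquely $S$-divisible
abelian group $B$.
\end{defn}

Corollary~\ref{cor:nonabelian} will show that nothing changes if $B$ is allowed
to be non-abelian.

\begin{lem}\label{lem:low}\leavevmode
\begin{enumerate}
\item If $Z$ is pointed and local, then $\pi_n(Z)$ is uniquely $S$-divisible for
  all $n \geq 1$.
\item If $j$ is $0$ or $1$ and $X$ is $j$-connected, then $LX$ is $j$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
The $k$-th power map of $\pi_n(Z)$ is the $0$-truncation of
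$\omega \mapsto \omega^k$ on the loop space of the local type $\Omega^{n-1} Z$.
This proves (1).

For (2), let $W \defeq \trunc{j}{LX}$. Each loop space of $W$ is contractible if
$j = 0$, and is merely a fundamental group of $LX$ if $j = 1$. So $W$ is local,
by (1) and Lemma~\ref{lem:formal}(1). The composite $X \to LX \to W$ factors
through the contractible type $\trunc{j}{X}$, so it is constant at some $w : W$.
As $\eta$ is an $S$-equivalence, the truncation map $LX \to W$ is also constant
at $w$. By truncation induction, $W$ contracts to $w$.
\end{proof}

\subsection{Base change}\label{ss:basechange}

The next proposition is the only result about fibrations that we need.

\begin{prop}\label{prop:basechange}
Let $f : X \to Y$ be an $S$-equivalence, where $Y$ is local and simply connected.
For any family $Q : Y \to \UU$, the map
\[
  \sm{x:X} Q(f(x)) \lra \sm{y:Y} Q(y), \qquad (x,q) \longmapsto (f(x),q),
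\]
is an $S$-equivalence.
\end{prop}

\begin{proof}
Fix a local type $Z$, and put $P(y) \defeq (Q(y) \to Z)$ and
$E \defeq \sm{y:Y} P(y)$. Each $P(y)$ is local. After currying, our task is to
show that restriction along $f$,
\begin{equation}\label{eq:restrict}
  \prd{y:Y} P(y) \lra \prd{x:X} P(f(x)),
\end{equation}
is an equivalence.

Let $u : A \to B$ be a map such that $u^* : (B \to Y) \to (A \to Y)$ is an
equivalence. A map $B \to E$ is a pair $(h,s)$ with $h : B \to Y$ and
$s : \prd{b:B} P(h(b))$, and precomposition with $u$ sends it to
$(h \circ u, s \circ u)$. Hence $u^* : (B \to E) \to (A \to E)$ is an equivalence
if and only if
\begin{equation}\label{eq:criterion}
  \prd{b:B} P(h(b)) \lra \prd{a:A} P(h(u(a)))
\end{equation}
is an equivalence for every $h : B \to Y$. We use this criterion once in each
direction.

First take $u \defeq d_k$ with $k \in S$. Since $Y$ is simply connected, every
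$h : \Sone \to Y$ is merely equal to a constant map. Being an equivalence is a
mere proposition, so we may assume that $h$ is constant at some $y$. Then
\eqref{eq:criterion} is $d_k^* : (\Sone \to P(y)) \to (\Sone \to P(y))$, which is
an equivalence because $P(y)$ is local. Thus $E$ is local.

Now take $u \defeq f$. Both $Y$ and $E$ are local, so \eqref{eq:criterion} is an
equivalence for every $h : Y \to Y$. The case $h \defeq \id$ is
\eqref{eq:restrict}.
\end{proof}

\begin{eg}
It would not be enough for $Y$ to be connected (compare
\cite[Example~4.8]{CORS}). Let $S(i) \defeq i+1$. By Proposition~\ref{prop:EM}
below, $K(\Z,1) \to K(\Q,1)$ is an $S$-equivalence, and its codomain is local.
Its base change to a point is $\Q/\Z \to \unit$, which is not an $S$-equivalence,
since sets are local.
\end{eg}

\section{Eilenberg--Mac Lane spaces}\label{sec:EM}

The aim of this section is Proposition~\ref{prop:EM}, which will supply the
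fiberwise $S$-equivalences in the inductive step. We study power maps in
Section~\ref{ss:power} and assemble them into a telescope in
Section~\ref{ss:telescope}.

\subsection{Power maps of H-spaces}\label{ss:power}

For a pointed type $G$, write $i_1, i_2 : G \pto G \times G$ for the inclusions
of the two factors.

\begin{defn}
An \define{H-space} is a pointed type $G$ with a map $\mu : G \times G \pto G$
such that $\mu \circ i_1 = \id$ and $\mu \circ i_2 = \id$. Its
\define{power maps} $[k] : G \pto G$ are defined by letting $[0]$ be constant and
$[k+1] \defeq \mu \circ ([k],\id)$.
\end{defn}

\begin{lem}\label{lem:Hlocal}
A connected H-space $G$ is local if and only if $[k]$ is an equivalence for each
$k \in S$.
\end{lem}

\begin{proof}
Identify $\Omega(G \times G)$ with $\Omega G \times \Omega G$. Since $\Omega\mu$
preserves concatenation, the unit laws give
\[
  \Omega\mu(\alpha,\beta)
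  = \Omega\mu(\alpha,\refl) \cdot \Omega\mu(\refl,\beta)
  = \alpha \cdot \beta .
\]
By induction, $\Omega[k]$ is the map $\omega \mapsto \omega^k$. As $G$ is
connected, $[k]$ is an equivalence if and only if $\Omega[k]$ is, and
Lemma~\ref{lem:formal}(1) applies.
\end{proof}

\begin{lem}\label{lem:power}
If $G$ is a connected H-space and $k \in S$, then $[k] : G \to G$ is an
$S$-equivalence.
\end{lem}

\begin{proof}
The map $\eta \times \eta : G \times G \to LG \times LG$ is an $S$-equivalence,
by Lemma~\ref{lem:formal}(3) applied to one factor at a time. By
Lemma~\ref{lem:formal}(4) there is therefore a map $\mu' : LG \times LG \pto LG$
with $\mu' \circ (\eta \times \eta) = \eta \circ \mu$. For $j = 1,2$ we have
\[
  \mu' \circ i_j \circ \eta
  = \mu' \circ (\eta \times \eta) \circ i_j
  = \eta \circ \mu \circ i_j
  = \eta ,
\]
so $\mu' \circ i_j = \id$, again by Lemma~\ref{lem:formal}(4). Thus $LG$ is an
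H-space, and induction shows that its power maps $[k]'$ satisfy
$[k]' \circ \eta = \eta \circ [k]$. It is local, and it is connected by
Lemma~\ref{lem:low}(2). So $[k]'$ is an equivalence by Lemma~\ref{lem:Hlocal},
and $[k]$ is an $S$-equivalence by two-out-of-three.
\end{proof}

\subsection{Algebraic localizations and $S$-equivalences}\label{ss:telescope}

By an \define{Eilenberg--Mac Lane space of degree $m$} we mean a pointed,
$(m-1)$-connected $m$-type.

\begin{thm}[{\cite[Theorem~5.1]{BDR}}]\label{thm:groups}
The functor $\pi_m$ is an equivalence from the category of Eilenberg--Mac Lane
spaces of degree $m$ and pointed maps to the category of groups if $m = 1$, and
to that of abelian groups if $m \geq 2$. \qed
\end{thm}

The inverse is written $K(-,m)$. If $A$ is abelian, the addition
$A \times A \to A$ therefore makes $K(A,m)$ a connected H-space, and $[k]$
induces multiplication by $k$ on $\pi_m$.

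\begin{lem}\label{lem:lowest}
Let $n \geq 1$, and let $B$ be a uniquely $S$-divisible group, abelian if
$n \geq 2$. Then $K(B,n)$ is local. Moreover, for any $S$-equivalence
$f : X \pto Y$ between $(n-1)$-connected types, the map
\[
  \pi_n(f)^* : \Hom(\pi_n(Y),B) \lra \Hom(\pi_n(X),B)
\]
is a bijection.
\end{lem}

\begin{proof}
For $n = 1$, locality is Lemma~\ref{lem:formal}(1). For $n \geq 2$ and $k \in S$,
the power map $[k]$ of $K(B,n)$ is an equivalence by Theorem~\ref{thm:groups}, so
Lemma~\ref{lem:Hlocal} applies.

A pointed map $X \pto K(B,n)$ factors uniquely through $\trunc{n}{X}$. Hence
\[
  \pi_n : (X \pto K(B,n)) \lra \Hom(\pi_n(X),B)
\]
is an equivalence by Theorem~\ref{thm:groups}, and likewise for $Y$. These
equivalences carry $f^*$ to $\pi_n(f)^*$, and $f^*$ is an equivalence by
Lemma~\ref{lem:formal}(4).
\end{proof}

For Eilenberg--Mac Lane spaces there is a converse. Its proof uses the following
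properties of sequential colimits, of which the last combines their commutation
with loop spaces and with $0$-truncation.

\begin{thm}[\cite{SDR}]\label{thm:colim}
Let $T$ be the colimit of a sequence $T_0 \pto T_1 \pto \cdots$. If all the $T_j$
are $n$-truncated, or all are $n$-connected, then so is $T$. For $m \geq 1$, the
canonical map $\colim_j\, \pi_m(T_j) \to \pi_m(T)$ is an isomorphism. \qed
\end{thm}

\begin{prop}\label{prop:EM}
Let $g : K \pto K'$ be a map between Eilenberg--Mac Lane spaces of degree
$m \geq 1$. If $\pi_m(g)$ is an algebraic localization of abelian groups, then
$g$ is an $S$-equivalence.
\end{prop}

\begin{proof}
Let $A \defeq \pi_m(K)$, and give $K$ the H-space structure described above. Let
$k_0, k_1, \ldots$ be the sequence
\[
  S(0),\quad S(0), S(1),\quad S(0), S(1), S(2),\quad \ldots,
\]
in which every $k \in S$ occurs infinitely often. Let $T$ be the colimit of
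\[
  K \xrightarrow{\,[k_0]\,} K \xrightarrow{\,[k_1]\,} K
    \xrightarrow{\,[k_2]\,} \cdots,
\]
and let $t : K \pto T$ be the inclusion of the first term. For local $Z$, the
type $T \to Z$ is the limit of the tower of maps $[k_j]^*$. These are
equivalences by Lemma~\ref{lem:power}, so the projection $t^*$ to the first term
is an equivalence. That is, $t$ is an $S$-equivalence.

By Theorem~\ref{thm:colim}, $T$ is an Eilenberg--Mac Lane space of degree $m$,
and $\pi_m(T)$ is the colimit of the abelian groups
$A \xrightarrow{k_0} A \xrightarrow{k_1} \cdots$. We check that it is uniquely
$S$-divisible. Write $\iota_j$ for the map from the $j$-th copy of $A$, so that
$\iota_j(a) = \iota_{j+1}(k_j a)$, and fix $k \in S$. Every element is merely of
the form $\iota_j(a)$ with $k_j = k$, and so equals $k\,\iota_{j+1}(a)$. If the
element is killed by $k$, then by passing to a later such $j$ we may assume that
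$ka = 0$, and then $\iota_j(a) = \iota_{j+1}(ka) = 0$. So multiplication by $k$
is bijective.

Lemma~\ref{lem:lowest} now shows that $\pi_m(t)$ is an algebraic localization of
$A$. Since $\pi_m(g)$ is another, the two differ by an isomorphism
$\pi_m(T) \cong \pi_m(K')$. By Theorem~\ref{thm:groups}, $g$ is the composite of
$t$ with an equivalence.
\end{proof}

\begin{cor}\label{cor:nonabelian}
If $A \to A'$ is an algebraic localization, then $\Hom(A',B) \to \Hom(A,B)$ is a
bijection for every uniquely $S$-divisible group $B$, abelian or not.
\end{cor}

\begin{proof}
The map $K(A,1) \pto K(A',1)$ is an $S$-equivalence by Proposition~\ref{prop:EM}.
Apply Lemma~\ref{lem:lowest} with $n = 1$.
\end{proof}

\section{Localization of homotopy groups}\label{sec:main}

We can now prove the theorem. Section~\ref{ss:covers} shows that a localization
passes to connected covers, and Section~\ref{ss:theorem} carries out the
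induction.

\subsection{Connected covers}\label{ss:covers}

The \define{$n$-connected cover} of a pointed type $(X,x_0)$ is
\[
  \cov{n}{X} \defeq \sm{x:X} \big(|x_0|_n = |x|_n\big),
\]
with base point $(x_0,\refl)$. It is a fiber of $X \to \trunc{n}{X}$, so it is
$n$-connected \cite[Corollary~7.5.8]{HoTT}. The projection $\cov{n}{X} \to X$ has
as its fiber the $(n-1)$-type $\Omega\trunc{n}{X}$, so by the long exact sequence
it induces an isomorphism on $\pi_j$ for $j > n$. A pointed map $f : X \pto Y$,
with $Y$ pointed by $y_0 \defeq f(x_0)$, induces a pointed map
\[
  \cov{n}{f} : \cov{n}{X} \lra \cov{n}{Y}, \qquad
  (x,q) \longmapsto \big(f(x), \mathsf{ap}_{\trunc{n}{f}}(q)\big),
\]
which commutes with the projections.

\begin{prop}\label{prop:step}
Let $n \geq 2$, and let $f : X \pto Y$ be an $S$-equivalence between
$(n-1)$-connected types, with $Y$ local. Then:
\begin{enumerate}
\item $\pi_n(f)$ is an algebraic localization;
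\item $\cov{n}{Y}$ is local and $\cov{n}{f}$ is an $S$-equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemmas~\ref{lem:low}(1) and~\ref{lem:lowest}. The same
lemmas show that $\trunc{n}{Y} \simeq K(\pi_n(Y),n)$ is local. So $\cov{n}{Y}$,
the pullback of $\unit \to \trunc{n}{Y} \leftarrow Y$, is local.

Put $P(x) \defeq (|x_0|_n = |x|_n)$ and $Q(y) \defeq (|y_0|_n = |y|_n)$. By its
definition, $\cov{n}{f}$ is the composite
\[
  \sm{x:X} P(x) \lra \sm{x:X} Q(f(x)) \lra \sm{y:Y} Q(y).
\]
The second map is an $S$-equivalence by Proposition~\ref{prop:basechange}, since
$Y$ is local and simply connected.

The first map is the total map of the family
$\mathsf{ap}_{\trunc{n}{f}} : P(x) \to Q(f(x))$. By Lemma~\ref{lem:formal}(3), it
suffices to show that each member of this family is an $S$-equivalence. This is a
mere proposition and $X$ is connected, so we need only consider $x_0$, where the
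map is
\[
  \Omega\trunc{n}{f} : \Omega\trunc{n}{X} \lra \Omega\trunc{n}{Y}.
\]
This is a pointed map between Eilenberg--Mac Lane spaces of degree $n-1 \geq 1$,
and on $\pi_{n-1}$ it induces $\pi_n(f)$. By (1) and Proposition~\ref{prop:EM},
it is an $S$-equivalence.
\end{proof}

\subsection{The main theorem}\label{ss:theorem}

The conclusion of Proposition~\ref{prop:step} for $n$ contains its hypothesis for
$n+1$, so it remains only to iterate.

\begin{thm}\label{thm:main}
Let $S : \N \to \N$, and let $X$ be a pointed, simply connected type. Then $LX$
is simply connected, and for every $n \geq 1$ the homomorphism
\[
  \pi_n(\eta) : \pi_n(X) \lra \pi_n(LX)
\]
is a localization away from $S$, both among abelian groups and among all groups.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:low}(2), $LX$ is simply connected, which also settles the case
$n = 1$. For $n \geq 2$, define pointed maps $f_n : X_n \pto Y_n$ by
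\[
  f_2 \defeq \eta : X \pto LX
  \qquad\text{and}\qquad
  f_{n+1} \defeq \cov{n}{f_n} : \cov{n}{X_n} \pto \cov{n}{Y_n}.
\]
By induction, using Proposition~\ref{prop:step}(2), each $f_n$ is an
$S$-equivalence between $(n-1)$-connected types and has local codomain. So
$\pi_n(f_n)$ is an algebraic localization by Proposition~\ref{prop:step}(1). The
composite projections $X_n \to X$ and $Y_n \to LX$ induce isomorphisms on
$\pi_n$, and these identify $\pi_n(f_n)$ with $\pi_n(\eta)$. The universal
property among all groups follows from Corollary~\ref{cor:nonabelian}.
\end{proof}

\begin{rmk}
The induction gives more than the statement about homotopy groups. It shows that
each $f_n$ is itself a localization, so that localization commutes with passing
to the connected covers of a simply connected type. The assumption that $S$ is
indexed by $\N$ was needed only to form the telescope in
Proposition~\ref{prop:EM}.
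\end{rmk}

\end{document}
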